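\documentclass[a4paper, 12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,tikz}
\numberwithin{equation}{section}
\def\BZ{\mathbb{Z}}
\def\BX{\mathbb{X}}
\def\tT{\tilde T}

\begin{document}
\title[Lusztig's $a$-function in rank 3]
{Lusztig's $a$-function in rank 3 and the angles of a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhou's theorem that the $a$-function of a Coxeter group of rank 3 is at most $m$, the greatest length occurring in a finite standard parabolic subgroup. If the group is infinite it acts on the Euclidean or hyperbolic plane, and each unit of degree in the Hecke algebra widens a certain angle by at least $\pi/m$.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

The $a$-function was introduced by Lusztig in [L1], where he bounded it for affine Weyl groups by means of alcoves. Xi [X] treated the groups with complete Coxeter graph. Zhou [Z] settled rank 3 by a long case analysis of reduced words, and Gao [G] extended that result to unequal parameters.

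Boundedness is now known in every finite rank. Chen and Hu [CH] construct, for a term of degree $n$ in a product $\tT_x\tT_y$, a set of $n$ pairwise intersecting walls, and then bound the size of such sets. In rank 3 they recover Zhou's bound. Hu and Xue [HX] prove the sharp bound conjectured in [L2, 13.4]. They take a minimal $p$ maximizing $\deg\tT_z\tT_p$ and determine all the degrees $\deg\tT_p\tT_y$, using positivity and symmetry of the structure constants, two degree inequalities, and an analysis of parabolic cosets. They also report a proof by Gan, Tang and Xie which builds on a preprint of Tang. We have not seen these last two preprints and make no comparison with them.

Here we deduce Zhou's theorem from the defining relations of the Hecke algebra and the exterior angle inequality for a triangle. All infinite groups of rank 3 are treated at once, and no positivity, trace form, coset decomposition or extremal element is needed. Unlike those of [CH] and [HX], the argument is confined to reflection groups of the plane.

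The closest earlier work is [L1] and [CH]. Reading the quadratic relation as a reflection in a wall is the familiar idea of folding a gallery, and it is used in [CH, 2.3]. What we add is to reflect either end of the gallery, as convenient, so that only one angle has to be followed (Lemma 4.1).

\section{Preliminaries}

\noindent{\bf 1.1.} Let $(W,S)$ be a Coxeter group of finite rank with length function $l$, and let $m_{st}$ be the order of $st$ for $s,t\in S$. Put
$$m=\max\{\,l(w_I)\mid I\subseteq S,\ W_I\text{ finite}\,\},$$
where $w_I$ is the longest element of the subgroup $W_I$ generated by $I$. In particular $m_{st}\le m$ whenever $m_{st}$ is finite.

The Hecke algebra $H$ over $\BZ[q^{\frac12},q^{-\frac12}]$ has the basis $\tT_w=q^{-\frac{l(w)}2}T_w$, $w\in W$. With $\xi=q^{\frac12}-q^{-\frac12}$, its relations are
$$\tT_x\tT_y=\tT_{xy}\ \text{ if } l(xy)=l(x)+l(y),\qquad \tT_s^2=1+\xi\tT_s\ \text{ for } s\in S.$$
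For $h\in H$, let $\deg h$ be the largest exponent of $q^{\frac12}$ in the coordinates of $h$ in this basis, with $\deg 0=-\infty$.

\medskip

\noindent{\bf 1.2.} The Kazhdan--Lusztig basis [KL] satisfies $c_w\in\tT_w+\sum_{y<w}q^{-\frac12}\BZ[q^{-\frac12}]\tT_y$. By definition, $a(z)$ is the supremum over $x,y\in W$ of the degree in $q^{\frac12}$ of the coefficient of $c_z$ in $c_xc_y$. The two bases span the same $\BZ[q^{-\frac12}]$-module, which gives the following standard fact [L2, 13.5].

\medskip

\noindent(a) If $\deg\tT_x\tT_y\le m$ for all $x,y\in W$, then $a(z)\le m$ for all $z\in W$.

\medskip

\noindent{\bf 1.3.} Suppose that $S=\{r,s,t\}$ and $W$ is infinite, so that $\frac1{m_{rs}}+\frac1{m_{st}}+\frac1{m_{rt}}\le1$. Let $\BX$ be the Euclidean plane if equality holds, and the hyperbolic plane otherwise. Let $F\subset\BX$ be a closed triangle with angles $\pi/m_{rs}$, $\pi/m_{st}$, $\pi/m_{rt}$. An infinite order gives a corner at infinity; for the orders $2,2,\infty$ this means that $F$ is a half-strip.

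By Poincar\'e's theorem, $W$ is the group generated by the reflections in the sides of $F$. The fixed lines of the conjugates of $r,s,t$ are called \emph{walls}, the sets $wF$ \emph{chambers}, and the points of $\BX$ lying on two distinct walls \emph{vertices}. We use three classical facts; for Poincar\'e's theorem and (a), see [VS, Ch.~5, \S1] and [D, Chs.~4 and 6].

\medskip

\noindent(a) The walls form a locally finite family and cut $\BX$ into the chambers, which $W$ permutes simply transitively. The chambers sharing a side with $wF$ are the $wsF$, $s\in S$, and the common side lies on the wall of $wsw^{-1}$. Exactly $l(u^{-1}w)$ walls separate the interiors of $uF$ and $wF$.

\medskip

\noindent(b) Each of the four angles formed by two distinct intersecting walls is at least $\pi/m$, because it contains a corner of a chamber.

\medskip

\noindent(c) An exterior angle of a triangle in $\BX$ is at least the sum of the two remote interior angles, because the angle sum is at most $\pi$.

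\section{Coxeter groups of rank 3}

\noindent{\bf Theorem 2.1.} Let $(W,S)$ be any Coxeter group of rank 3. Then $\deg\tT_x\tT_y\le m$ for all $x,y\in W$, and $a(z)\le m$ for all $z\in W$.

\medskip

This contains [Z, Theorem 2.1], where $m_{rt}=2$ and either $m_{sr}\ge7$, $m_{st}=3$, or $m_{sr}\ge5$, $m_{st}\ge4$.

By 1.2.(a) only the first assertion needs proof. Right multiplication by $\tT_s$ raises the degree by at most one, so $\deg\tT_x\tT_y\le l(y)$, which suffices if $W$ is finite. From now on $W$ is infinite and acts on $\BX$ as in 1.3. Section 3 contains the algebra of the proof, and Section 4 the geometry.

\medskip

\noindent{\bf Notation.} We write $[A,C]$ for the geodesic segment joining two points of $\BX$. The pair $(A,C)$ is \emph{generic} if neither point lies on a wall and no segment $[wA,w'C]$ with $w,w'\in W$ contains a vertex. All the pairs $(wA,w'C)$ are then generic as well. Once $A$ is chosen off the walls, $C$ has only to avoid countably many lines, so $A$ and $C$ can be taken in any two given chambers. Below, $(A,C)$ is always generic.

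For $A\in uF$, $C\in u'F$, a chamber $D=wF$ and any point $B\in\BX$, set
$$T(A,D,C)=\tT_{u^{-1}w}\,\tT_{w^{-1}u'},\qquad d(A,B,C)=\max_{D\ni B}\ \deg T(A,D,C).$$

\section{The case of adjacent chambers}

\noindent{\bf Lemma 3.1.} Let $D,D'$ be distinct chambers with a common side on the wall $M$, where $D$ is on the same side of $M$ as $A$. Let $\sigma$ be the reflection in $M$.

\noindent(a) If $M$ meets $[A,C]$, then $T(A,D',C)=T(A,D,C)$.

\noindent(b) If $M$ misses $[A,C]$, then
$$T(A,D',C)-T(A,D,C)=\xi\,T(\sigma A,D,C)=\xi\,T(A,D,\sigma C).$$

Proof. In the notation above, let $D'=wsF$, $x=u^{-1}w$ and $y=w^{-1}u'$. Since $\sigma=wsw^{-1}$, we have
\begin{align*}
T(A,D,C)&=\tT_x\tT_y, & T(A,D',C)&=\tT_{xs}\tT_{sy},\\
T(\sigma A,D,C)&=\tT_{xs}\tT_y, & T(A,D,\sigma C)&=\tT_x\tT_{sy}.
\end{align*}
By 1.3.(a), $l(xs)>l(x)$. In case (a) we have $l(sy)<l(y)$, and both products in the first row equal $\tT_x\tT_s\tT_{sy}$. In case (b) we have $l(sy)>l(y)$. Then both products in the second row equal $\tT_x\tT_s\tT_y$, and
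$\tT_{xs}\tT_{sy}-\tT_x\tT_y=\tT_x(\tT_s^2-1)\tT_y=\xi\,\tT_x\tT_s\tT_y$. \qed

\medskip

\noindent{\bf Corollary 3.2.} Suppose that $d(A,B,C)\ge n\ge1$, and let $P\in[A,C]$. Then some point $B'\in[B,P]$ lies on a wall $M$ which misses $[A,C]$ and whose reflection $\sigma$ satisfies
$$d(\sigma A,B',C)\ge n-1\quad\text{and}\quad d(A,B',\sigma C)\ge n-1.$$

Proof. Take a chamber $D_0\ni B$ with $\deg T(A,D_0,C)\ge n$. Following $[B,P]$, and turning around any vertex on it, we obtain chambers $D_0,D_1,\dots,D_k$ with $P\in D_k$, such that consecutive ones share a side meeting $[B,P]$. As $D_k$ meets $[A,C]$, no wall separates its interior from both $A$ and $C$. So the lengths add in the product $T(A,D_k,C)$, by 1.3.(a), and its degree is $0$. Hence some difference $T(A,D_{i},C)-T(A,D_{i-1},C)$ has degree at least $n$. Let $B'$ be a point of $[B,P]$ on the common side of these two chambers, and apply Lemma 3.1. \qed

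\section{The general case}

A \emph{wall triangle over} $[A,C]$ is a closed solid triangle $VP_1P_2$ such that $V\notin[A,C]$, $P_1,P_2\in[A,C]$, and each side $[V,P_i]$ lies on a wall $K_i$. Its \emph{angle} is $\theta=\angle P_1VP_2$. We allow $P_1=P_2$, or equivalently $K_1=K_2$; the triangle is then a segment and $\theta=0$. Since $V\notin[P_1,P_2]$, we always have $\theta<\pi$.

\medskip

\noindent{\bf Lemma 4.1.} Let $B$ be a point of a wall triangle over $[A,C]$ with angle $\theta$. Let $M$ be a wall through $B$ which misses $[A,C]$, and let $\sigma$ be its reflection. Then $B$ lies in a wall triangle over $[\sigma A,C]$ or over $[A,\sigma C]$ with angle at least $\theta+\pi/m$.

\begin{center}
\begin{tikzpicture}[scale=1.15, every node/.style={font=\small}]
\coordinate (A) at (-4,-1);
\coordinate (sA) at (-4,1);
\coordinate (C) at (3,-2.4);
\coordinate (V) at (0,1.2);
\coordinate (P1) at (-1.567,-1.487);
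\coordinate (P2) at (1.667,-2.133);
\coordinate (Q1) at (-0.7,0);
\coordinate (Q2) at (0.6,0);
\coordinate (O) at (-1.941,0);
\coordinate (P) at (1.415,-1.630);
\coordinate (B) at (-0.05,0);
\fill[black!12] (Q2)--(O)--(P)--cycle;
\draw (-4.4,0)--(3.2,0) node[right] {$M$};
\draw (A)--(C);
\draw[dashed] (sA)--(C);
\draw[thick] (P1)--(V)--(P2);
\foreach \p in {A,sA,C,V,P1,P2,Q1,Q2,O,P,B} \fill (\p) circle (1.2pt);
\node[left] at (A) {$A$};
\node[left] at (sA) {$\sigma A$};
\node[right] at (C) {$C$};
\node[above] at (V) {$V$};
\node[below] at (P1) {$P_1$};
\node[below] at (P2) {$P_2$};
\node[above left] at (Q1) {$Q_1$};
\node[above right] at (Q2) {$Q_2$};
\node[above] at (O) {$O$};
\node[above right] at (P) {$P$};
\node[above] at (B) {$B$};
\node at (-0.01,0.75) {$\theta$};
\end{tikzpicture}
\end{center}

Proof. The points $A,C,P_1,P_2$ lie strictly on one side of $M$. So $M$ meets $[\sigma A,C]$ in a point $O$, and applying $\sigma$ shows that $O\in[A,\sigma C]$ too. Also $M$ meets the triangle in a segment $[Q_1,Q_2]$ containing $B$, with $Q_i\in[V,P_i]$. Since $M\ne K_i$, each $Q_i$ is a vertex. By genericity it lies on neither $[\sigma A,C]$ nor $[A,\sigma C]$; in particular $Q_i\ne O$.

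We claim that, after exchanging the indices $1,2$ if necessary,
\begin{equation}\label{eq:angle}
B\in[O,Q_2]\quad\text{and}\quad\angle OQ_2P_2\ge\theta+\varphi,
\end{equation}
where $\varphi$ is one of the angles formed by $M$ and $K_1$.

If $Q_1\ne Q_2$, order the line $M$ so that $O\le B$, and choose the indices so that $Q_1<Q_2$. Then $O\le B\le Q_2$, and $\angle OQ_2P_2=\angle Q_1Q_2P_2$ is an exterior angle of the triangle $VQ_1Q_2$. So 1.3.(c) gives \eqref{eq:angle}.

If $Q_1=Q_2=B$, then $B=V$ or $K_1=K_2$, and either way $\angle P_1BP_2=\theta$. As $P_1,P_2$ lie on one side of $M$, the angles $\angle OBP_1$ and $\angle OBP_2$ differ by $\theta$. This again gives \eqref{eq:angle}.

Now $K_2$ separates $A$ from $C$ and does not contain $O$. It therefore meets $[O,C]\subset[\sigma A,C]$ or $[A,O]\subset[A,\sigma C]$, in a point $P\ne O$. Thus $Q_2OP$ is a wall triangle over $[\sigma A,C]$ or over $[A,\sigma C]$, with sides on $M$ and $K_2$, and it contains $B$. The points $P,P_2$ of $K_2$ lie on the same side of $M$, so its angle is $\angle OQ_2P_2$. This is at least $\theta+\pi/m$ by \eqref{eq:angle} and 1.3.(b). \qed

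\medskip

\noindent{\bf Proof of Theorem 2.1.} Suppose that $n=\deg\tT_x\tT_y\ge1$. We prove the following statement for $j=1,\dots,n$.

\medskip

\noindent$(*_j)$ There are a generic pair $(A,C)$ and a point $B$ with $d(A,B,C)\ge n-j$, such that $B$ lies in a wall triangle over $[A,C]$ with angle at least $(j-1)\pi/m$.

\medskip

Choose a generic pair with $A\in x^{-1}F$ and $C\in yF$, and a point $B\in F$. Then $T(A,F,C)=\tT_x\tT_y$, so $d(A,B,C)\ge n$. Corollary 3.2 gives a point $B'$ on a wall $M$ missing $[A,C]$, with $d(\sigma A,B',C)\ge n-1$. This wall crosses $[\sigma A,C]$, so a suitable segment of $M$ containing $B'$ is a wall triangle over $[\sigma A,C]$ with angle $0$. This proves $(*_1)$.

Assume $(*_j)$ with $j<n$, and apply Corollary 3.2 with $P=P_1$. The resulting point $B'\in[B,P_1]$ is still in the triangle. It lies on a wall missing $[A,C]$, and both $d(\sigma A,B',C)$ and $d(A,B',\sigma C)$ are at least $n-j-1$. Lemma 4.1, applied to $B'$, gives $(*_{j+1})$.

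The angle of a wall triangle is less than $\pi$, so $(*_n)$ yields $(n-1)\pi/m<\pi$. Hence $n\le m$. \qed

\medskip

\noindent{\bf Remark.} The same proof gives Gao's bound for unequal parameters [G]. Let $L$ be a positive weight function, so that $\tT_s^2=1+\xi_s\tT_s$ with $\deg\xi_s=L(s)$. Let $N$ be the maximum of $L(w_I)$ over the finite $W_I$. For finite $W$ we have $\deg\tT_x\tT_y\le L(y)\le N$, so let $W$ be infinite. Give the wall of $wsw^{-1}$ the weight $L(s)$. Corollary 3.2 then holds with $n-L(M)$ in place of $n-1$.

Around a vertex of type $\{s,t\}$ the weights $L(s),L(t)$ alternate, and $m_{st}(L(s)+L(t))\le2N$. So 1.3.(b) becomes: each angle between intersecting walls $K\ne K'$ is at least $(L(K)+L(K'))\frac{\pi}{2N}$. For a wall triangle put
$$\tilde\theta=\theta+(L(K_1)+L(K_2))\tfrac{\pi}{2N}.$$
Then $\tilde\theta\le\pi$, because either $\pi-\theta$ is an angle between $K_1$ and $K_2$, or $\theta=0$ and $L(K_1)=L(K_2)\le N$. The first triangle has $\tilde\theta=L(M)\pi/N$. Each later step replaces $K_1$ by the new wall $M$, and by \eqref{eq:angle} raises $\tilde\theta$ by at least $L(M)\pi/N$. The process continues until the weights of the walls $M$ add up to at least $n=\deg\tT_x\tT_y$. Hence $n\le N$.

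\end{document}
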